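\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\dAD}{d_{\mathrm{AD}}}
\newcommand{\dPR}{d_{\mathrm{PR}}}
\newcommand{\dSNPR}{d_{\mathrm{SNPR}}}
\newcommand{\dtc}{d_{\mathrm{tc}}}
\newcommand{\F}{\mathbb{F}_2}

\title{The complexity of rearrangement distances\\ on rooted phylogenetic networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rooted subtree prune and regraft (rSPR) distance of two phylogenetic trees is NP-hard to compute, but it is fixed-parameter tractable and can be approximated within a constant factor. For its generalisations to phylogenetic networks, such as the subnet prune and regraft (SNPR) distance and the agreement distance, it has been open whether either kind of algorithm exists. We show that, under the standard assumptions, neither does. Already for tree-based networks, these distances are W[1]-hard to approximate within any constant factor, and unless P${}={}$NP they cannot be approximated within $n^{1-\varepsilon}$ in polynomial time. In contrast, we give a polynomial-time constant-factor approximation for reticulation-visible networks, and we compute the agreement distance $k$ of two tree-child networks in time $2^{O(k)}n^{O(1)}$. Neither algorithm needs a bound on the number of reticulations or on the level.
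\end{abstract}

\section{Introduction}\label{sec:intro}
A \emph{phylogenetic network} is a directed acyclic graph that describes the ancestry of a set of taxa, which label its leaves. Unlike a \emph{phylogenetic tree}, it may contain reticulations, where two lineages merge \citep{HRS10}. All networks in this paper are rooted and binary.

A standard way to compare two trees is to count the \emph{rooted subtree prune and regraft} (rSPR) operations that separate them. This number is NP-hard to compute. However, its description by agreement forests leads to algorithms that are exponential only in the distance \citep{BS05,WBZ13} and to constant-factor approximations \citep{OSSSZ23}. These two kinds of algorithm are what makes the rSPR-distance usable.

Several operations extend rSPR to networks. Among them are \emph{subnet prune and regraft} (SNPR) \citep{BLS17}, rSPR and rNNI moves on networks \citep{GvIJLPS17}, tail moves \citep{JJEvIS18}, and \emph{prune and regraft} (PR) \citep{Kla19}. \citet{Kla19} also extended agreement forests to agreement graphs, and proved that the resulting \emph{agreement distance} is within constant factors of the PR- and the SNPR-distance. He closed with the hope that this would lead to exact and approximation algorithms; see also \citet{Kla20}. When one of the two networks is a tree, agreement forests still suffice \citep{KL19}. For two tree-child networks, \citet{KLS25} bounded the SNPR-distance with another generalisation of agreement forests, and they noted that it remains open how to compute rearrangement distances of two networks. To our knowledge, no fixed-parameter algorithm and no constant-factor approximation was known even for tree-child networks, and no result excluded such algorithms for arbitrary networks.

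In this paper, we show that the answer depends on the class of networks. \citet{BLS17} studied SNPR on three nested classes: tree-child, reticulation-visible and tree-based networks. After developing two tools (Section~\ref{sec:tools}), we prove that both kinds of algorithm are lost in the largest class (Section~\ref{sec:hard}). For tree-based networks, every distance named above is W[1]-hard with the distance as parameter, even to approximate within a constant factor. Unless P${}={}$NP, none of them can be approximated within $n^{1-\varepsilon}$ on networks with $n$ leaves and $O(n)$ vertices. One class lower, for reticulation-visible networks, we approximate the agreement, PR- and SNPR-distance within a constant factor in polynomial time (Section~\ref{sec:approx}). For tree-child networks this includes the distance of \citet{KLS25}, where all intermediate networks must be tree-child. Lastly, we compute the agreement distance of tree-child networks exactly in single-exponential fixed-parameter time (Section~\ref{sec:exact}). Open problems are collected in Section~\ref{sec:conclusion}.

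We use several known ideas. The hardness proof adapts the parity gadgets of \citet{CFI92}, which \citet{OWWZ14} applied to approximate graph isomorphism, and the self-composition of codes of \citet{ABSS97}. It starts from hardness theorems for decoding by \citet{BBE21} and, for the factor $n^{1-\varepsilon}$, by \citet{Song26}. The approximation uses the decomposition of reticulation-visible networks by \citet{GDZ17}. It resembles the case of minimum common string partition in which each letter occurs at most twice \citep{GKZ05}. The exact algorithm cancels the common part of two networks with a first-return map, in the spirit of \citet{GM81}.

\section{Preliminaries}\label{sec:prelim}
This section fixes the classes of networks and the distances that we consider. Constants hidden in $O(\cdot)$ are absolute unless stated otherwise.

\paragraph{Phylogenetic networks.}
A \emph{network} on $X=\{1,\dots,n\}$ is a directed acyclic graph, possibly with parallel edges, with four \emph{kinds} of vertices:
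\begin{itemize}
\item one \emph{root}, labelled $\rho$, of in-degree zero and out-degree one,
\item \emph{leaves} of in-degree one and out-degree zero, labelled bijectively by $X$,
\item \emph{tree vertices} of in-degree one and out-degree two, and
\item \emph{reticulations} of in-degree two and out-degree one.
\end{itemize}
Edges into reticulations are \emph{reticulation edges}. Isomorphisms preserve directions and labels. Throughout, $N$ and $N'$ are networks on $X$ with $r$ and $r'=r+l$ reticulations, where $l\ge0$.

\paragraph{Classes of networks.}
A network is \emph{simple} if it has no parallel edges. A simple network is \emph{tree-child} if every non-leaf vertex has a child that is not a reticulation. It is \emph{reticulation-visible} if each reticulation lies on all paths from $\rho$ to some leaf. It is \emph{stack-free} if no two reticulations are adjacent, and \emph{tree-based} if it has a spanning tree rooted at $\rho$ with leaf set $X$. Each of these four classes is contained in the next; for the last inclusion see \citet{FS15}.

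A tree-child network has fewer than $n$ reticulations \citep{CRV09}, and so at most $4n$ vertices. Let each of its non-leaf vertices select a child that is not a reticulation. The selected edges partition the vertices into $n$ \emph{leaf paths}, each ending in a leaf. A leaf path starts at the root, at a reticulation, or at the unselected child of a tree vertex that has no reticulation child.

\paragraph{Rearrangement distances.}
A \emph{tail move} detaches an edge from the tree vertex at its tail, suppresses that vertex, and reattaches the edge to a new vertex that subdivides some edge. A \emph{head move} does the same at the head of a reticulation edge. The result must be a network. An \emph{SNPR operation} is a tail move, the removal of a reticulation edge whose tail is a tree vertex (with both ends then suppressed), or the reverse of such a removal. A \emph{PR operation} is an SNPR operation or a head move. The rSPR moves are the tail and head moves, and the rNNI moves are those among them that reattach to an adjacent edge \citep{GvIJLPS17}.

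Each set of operations defines a distance, namely the length of a shortest sequence from $N$ to $N'$. We write $\dPR$ and $\dSNPR$ for two of them, and $\dtc$ for the SNPR-distance when all networks of the sequence must be tree-child. \citet{KLS25} weight the operations by one or two, which changes $\dtc$ by a factor of at most two.

\paragraph{Agreement distance.}
A \emph{pruning} at a vertex $u$ that is labelled or has degree three detaches one edge from $u$ and gives it a new unlabelled endpoint, a \emph{sprout}. If $u$ is left with in-degree and out-degree one, it is suppressed. An \emph{agreement graph} is a graph that can be obtained from $N'$ by prunings, and also from $N$ by prunings followed by the addition of $l$ isolated edges. If it takes $s$ prunings of $N$, then it takes $s+2l$ prunings of $N'$. It is a \emph{maximum agreement graph} if $s$ is minimum, and then the \emph{agreement distance} is $\dAD(N,N')=s+l$. This is the definition of \citet{Kla19}, restated with his Lemma~3.1. We omit the arguments $N,N'$ when they are clear.

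\begin{theorem}[{\citealp[Section 5]{Kla19}}]\label{thm:kla}
For all networks, $\dAD\le\dPR\le3\dAD$ and $\dAD\le\dSNPR\le6\dAD$.
\end{theorem}

\section{Cuttings and matchings}\label{sec:tools}
In this section, we give two more flexible descriptions of the agreement distance. The first is exact, and the second holds up to a constant factor.

\paragraph{Cuttings.}
We view a directed graph as a topological space whose edges are oriented intervals. A \emph{germ} at a point is one of the directions in which the point can be left; it is \emph{incoming} or \emph{outgoing} according to the orientation. So a vertex has one germ per incident edge, and any other point has two germs. Let $N^+$ be $N$ together with $l$ isolated \emph{extra edges}. We do not count the $2l$ endpoints of the extra edges as points, but we do count their germs.

A \emph{cutting} of $N^+$ is a finite set $S$ of germs, called \emph{marks}, that includes these $2l$ germs. The graph $N^+[S]$ is obtained by detaching each mark from its point and giving it a sprout as its own endpoint. An unlabelled point that keeps no germ is a \emph{void} and is discarded. An unlabelled point that keeps exactly one germ is a \emph{stump}; we distinguish stumps from sprouts. A point that keeps exactly one incoming and one outgoing germ is an interior point of an edge of $N^+[S]$. A cutting $S'$ of $N'$ is any finite set of germs, and $N'[S']$ is defined in the same way.

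A component is \emph{trivial} if it is a single edge with two unlabelled ends. The other components form the \emph{core}. The pair $(S,S')$ is \emph{agreeing} if there is an isomorphism between the two cores that preserves sprouts and stumps. Its \emph{cost} is the number of sprouts in one core, plus the number of trivial components with two sprouts in both graphs together.

A cutting is \emph{proper} if it has no stumps and no voids. Equivalently, apart from the ends of the extra edges, it has marks only at vertices and at most one at each. Proper cuttings thus describe exactly the sequences of prunings.

\begin{lemma}\label{lem:cut}
The minimum cost of an agreeing pair is $\dAD+l$.
\end{lemma}
\begin{proof}
An agreement graph that takes $s$ prunings of $N$ is an agreeing pair of proper cuttings of cost $s+2l$. Conversely, let $(S,S')$ be an agreeing pair of proper cuttings. The number of vertices, minus the number of edges, minus the number of sprouts is unchanged by a pruning. It therefore equals $1-r'$ in both $N^+[S]$ and $N'[S']$. Each trivial component contributes $-1$ to this number. Hence the two graphs have equally many trivial components, so they are isomorphic and form an agreement graph. It remains to make an arbitrary agreeing pair proper without increasing its cost.

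\emph{Removing a stump.} Suppose that the head of an edge $e$ of $N^+[S]$ is a stump at the point $y$; tails, and stumps of $N'[S']$, are symmetric. As $y$ is unlabelled, it has an outgoing germ, which is marked. Unmark this germ and mark the first germ of $e$. Then $e$ becomes the initial part of another edge, which still starts with a sprout. Up to isomorphism, we have just deleted $e$. If $e$ lies in the core, do the same with the corresponding edge of the other graph. The pair remains agreeing, and its cost does not increase.

\emph{Removing a void.} A void has a marked incoming germ, which is the last germ of an edge $e$. Unmark it, so that the head of $e$ turns from a sprout into a stump. If $e$ lies in the core, also mark the outgoing germ at a point of the corresponding edge of the other graph that is not a vertex of the network. This splits that edge into an edge ending in a stump and a trivial component with two sprouts. In either case, the pair remains agreeing and its cost does not increase. Now remove the stump of $e$ as above.

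Each of these two steps either reduces the number of edges of the core, or keeps this number and reduces the number of trivial components. So the process ends with proper cuttings.
\end{proof}

Note that this proof turns an agreeing pair into an agreement graph in polynomial time.

\paragraph{Matchings.}
Let $N$ and $N'$ be simple. A \emph{matching} is an injective partial map $\varphi$ from the vertices of $N$ to those of $N'$ that preserves kinds and labels. If $(u,v)$ and $(\varphi(u),\varphi(v))$ are edges of $N$ and $N'$, then both are \emph{kept}. All other edges of the two networks are \emph{broken}, and $\beta(\varphi)$ is their number. A vertex is \emph{intact} if none of its edges is broken. All but at most $2\beta(\varphi)$ vertices are intact. If $v$ is intact, then so is $\varphi(v)$, and $\varphi$ maps the parents and the children of $v$ onto those of $\varphi(v)$.

\begin{lemma}\label{lem:match}
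Every matching $\varphi$ satisfies $\dAD\le\beta(\varphi)$. A maximum agreement graph induces a matching $\varphi$ between the unpruned vertices of $N$ and $N'$ with $\beta(\varphi)\le8\dAD$.
\end{lemma}
\begin{proof}
Mark both end germs of every broken edge. The kept edges form isomorphic subgraphs, so we obtain an agreeing pair of cost $\beta(\varphi)+l$. Lemma~\ref{lem:cut} gives the first claim.

A maximum agreement graph prunes at $2\dAD$ vertices of the two networks together. The unpruned vertices of either network are the vertices of the agreement graph that have degree three or are labelled and not isolated. This defines $\varphi$. A broken edge either has a pruned end, or it is an edge of the agreement graph whose path in the other network has a pruned interior vertex. A pruned vertex accounts for at most three edges of the first sort and one of the second.
\end{proof}

\section{Hardness for tree-based networks}\label{sec:hard}
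In this section, $d$ denotes any one of the agreement, PR-, SNPR-, rSPR-, rNNI- and tail move distances. The intermediate networks may be unrestricted, or required to be simple, tree-based or stack-free. By Theorem~\ref{thm:kla}, we always have $d\ge\dAD$.

We reduce from \emph{syndrome decoding}. Given a matrix $H$ over $\F$ with $h$ columns and a vector $b$, this problem asks for the minimum Hamming weight $w(H,b)$ of a solution of $Hx=b$. We may assume that there is a solution, that $b\neq0$, and that $H$ has at most $h$ rows and no zero column.

\begin{theorem}\label{thm:decoding}
Let $\gamma\ge1$ and $0<\varepsilon<1$ be constants.
\begin{itemize}
\item[(i)] It is W[1]-hard, with parameter $k$, to distinguish $w(H,b)\le k$ from $w(H,b)>\gamma k$ \textup{\citep{BBE21}}.
\item[(ii)] It is NP-hard to approximate $w(H,b)$ within $h^{1-\varepsilon}$ \textup{(\citealp{Song26}; see \citealp[Theorem~1.1]{Gao26})}.
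\end{itemize}
\end{theorem}

\paragraph{Parity systems.}
A \emph{parity system} is a list of equations $x+y+z=b$ over $\F$, where the three variables need not be distinct. Some of the variables that occur in it are declared \emph{soft}. Any linear equation $x_1+\dots+x_j=b$ can be written in this form with new variables $o_0,\dots,o_j$, namely as
\[
o_0+o_0+o_0=0,\qquad o_{i-1}+x_i+o_i=0\quad(1\le i\le j),\qquad o_j+o_j+o_j=b.
\]

\begin{lemma}\label{lem:gadget}
From a parity system with $m$ equations one can construct, in polynomial time, stack-free networks $N$ and $N'$ with $\Theta(m)$ leaves, $O(m)$ vertices and equally many reticulations such that the following hold.
\begin{itemize}
\item[(i)] If the system has a solution in which $w$ soft variables equal one, then $d\le w$.
\item[(ii)] There are an assignment and a set $Z$ of at most $16d$ variables and equations such that every soft variable outside $Z$ equals zero, and every equation outside $Z$ with no variable in $Z$ is satisfied.
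\end{itemize}
\end{lemma}
\begin{proof}
To \emph{cap} two vertices means to add a reticulation that is a child of both and has a new leaf as its child.

The gadget of a variable consists of a tree vertex and two directed paths leaving it, called \emph{track} $0$ and track $1$. Each track has one further vertex per occurrence of the variable, in the same order. The last vertices of the two tracks are capped. If the variable is soft, we subdivide the edge from track $0$ to the cap and attach a new leaf, the \emph{marker}, to the subdividing vertex. The first vertices of all variable gadgets are joined to $\rho$ by a binary tree.

Consider an equation $x+y+z=b$, and let $x_a,y_a,z_a$ be the vertices of its three occurrences on the tracks $a\in\F$. Its gadget has, for all $a,c\in\F$, the edges
\begin{gather*}
x_a\to p_a\to v_{ac},\qquad y_c\to q_c\to v_{ac},\qquad v_{ac}\to v'_{ac}\to t_a\to t'_a,\\
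v'_{ac}\to s_{a+c},\qquad s_a\to s'_a\to u_a\to u'_a,\qquad z_{a+b}\to u_a.
\end{gather*}
We cap $s'_0,s'_1$ once, and we cap $t'_0,t'_1$ and $u'_0,u'_1$ twice each. This defines $N'$. Its reticulations are the caps and the vertices $v_{ac},s_a,t_a,u_a$, and each has two distinct tree vertices as parents. So $N'$ is stack-free. The network $N$ is built in the same way, with the same vertex names and leaf labels, but with every right-hand side replaced by zero.

(i) Let $\xi$ be a solution. Add $\xi(x)$ to the track number in the gadget of each variable $x$. In the gadget of an equation, add $\xi(x)$ to the indices of $p,t,t'$, add $\xi(y)$ to those of $q$, add $(\xi(x),\xi(y))$ to those of $v,v'$, and add $\xi(x)+\xi(y)$ to those of $s,s',u,u'$. The edges $z_a\to u_a$ of $N$ are sent to edges of $N'$ because $\xi$ satisfies the equation. So $N$ is isomorphic to $N'$, except that the marker of each soft variable with value one is on track $1$. Moving a marker from one incoming edge of its cap to the other is both a tail move and an rNNI move, and it keeps the network stack-free.

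(ii) By Lemma~\ref{lem:match}, there is a matching $\varphi$ with $\beta(\varphi)\le8d$. Let $Z$ consist of the variables and equations whose gadget in $N$ has a vertex that is not intact, where track vertices count for their variable only. Then $|Z|\le16d$.

Let $x\notin Z$ be a variable. Then $\varphi$ fixes the cap of $x$, since it fixes the leaf below it. Following parents upwards shows that $\varphi$ adds one constant $\xi(x)$ to the track number along both tracks. If $x$ is soft, then the marker forces $\xi(x)=0$. Define $\xi$ arbitrarily on the variables in $Z$.

Now take an equation outside $Z$ with no variable in $Z$. The vertices $p_0$, $q_0$ and $u_0$ of $N$ are the children of $x_0$, $y_0$ and $z_0$ outside the variable gadgets. So they are mapped to $p_{\xi(x)}$, $q_{\xi(y)}$ and $u_{\xi(z)+b}$. Going down from the first two gives $\varphi(v'_{00})=v'_{\xi(x)\xi(y)}$. Going up from the third gives $\varphi(s_0)=s_{\xi(z)+b}$. The edge $v'_{00}\to s_0$ is kept, and hence $\xi(x)+\xi(y)=\xi(z)+b$.
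\end{proof}

\begin{theorem}\label{thm:w1}
For every constant $\gamma\ge1$, it is W[1]-hard, with parameter $k$, to distinguish $d(N,N')\le k$ from $d(N,N')>\gamma k$. This holds even for stack-free networks, and hence for tree-based networks.
\end{theorem}
\begin{proof}
Given $H$ and $b$, let $w=w(H,b)$ and take soft variables $x_1,\dots,x_h$. For each $j\in\{1,\dots,h\}$, form a \emph{group} with a new vector of variables $x^j$ and the equations $Hx^j=b$ and $x^j_i=x_i$ for all $i$. Write these as a parity system, and count the auxiliary variables as part of their group. Lemma~\ref{lem:gadget}(i) gives $d\le w$.

Take the assignment and the set $Z$ of Lemma~\ref{lem:gadget}(ii). If $|Z|\ge h$, then $|Z|\ge w$. Otherwise some group $j$ is disjoint from $Z$. Then $Hx^j=b$ holds, and $x^j_i=1$ is possible only if $x_i\in Z$. So again $|Z|\ge w$. Thus $w/16\le d\le w$, and Theorem~\ref{thm:decoding}(i) applies with the constant $16\gamma$.
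\end{proof}

This reduction already excludes polynomial-time constant-factor approximations unless P${}={}$NP, by the corresponding result for decoding of \citet{ABSS97}. To obtain the optimal exponent, we need a reduction that wastes less size.

\begin{theorem}\label{thm:inapprox}
Let $0<\varepsilon<1$. Unless P${}={}$NP, no polynomial-time algorithm approximates $d$ within $n^{1-\varepsilon}$, even on stack-free networks with $n$ leaves and $O(n)$ vertices.
\end{theorem}
\begin{proof}
Let $\tau=\lceil6/\varepsilon\rceil$, $w=w(H,b)$ and $U=\{1,\dots,h\}^\tau$. A \emph{$j$-line} is a set of $h$ elements of $U$ that differ only in coordinate $j$. Take variables $z_j(u)$ for $0\le j\le\tau$ and $u\in U$, of which those with $j=\tau$ are soft. The equations come in \emph{blocks}. On level $0$, there is a block $z_0(u)=1$ for each $u$. On level $j\ge1$, there is a block for each $j$-line $\Lambda$. It states that $z_{j-1}$ has the same value $y$ at all elements of $\Lambda$, and that $H\,(z_j(u))_{u\in\Lambda}=yb$. These are linear equations, and each block becomes $O(h^2)$ parity equations. So Lemma~\ref{lem:gadget} gives networks with $n=O(\tau h^{\tau+1})$ leaves.

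If $Hx=b$, then $z_j(u)=x_{u_1}\cdots x_{u_j}$ satisfies all blocks. Hence $d\le w^\tau$.

Conversely, take the assignment and the set $Z$ of Lemma~\ref{lem:gadget}(ii). Let $a_j$ be the number of ones of $z_j$, and let $e_j$ be the number of violated blocks on level $j$. Every variable and every equation belongs to at most two blocks, so $\sum_je_j\le2|Z|$. Moreover, $a_0\ge h^\tau-e_0$ and $a_\tau\le|Z|$. At least $a_{j-1}/h-e_j$ blocks on level $j$ are satisfied with $y=1$, and each of them contains at least $w$ ones of $z_j$. As $w\le h$, we get $a_j\ge(w/h)a_{j-1}-he_j$, and by induction $a_\tau\ge w^\tau-h\sum_je_j$. Therefore $w^\tau\le3h|Z|$, and
\[
\frac{w^\tau}{48h}\le d\le w^\tau.
\]
An approximation of $d$ within $n^{1-\varepsilon}$ thus approximates $w$ within $(48hn^{1-\varepsilon})^{1/\tau}=O(h^{1-\varepsilon+2/\tau})$. For large $h$ this is at most $h^{1-\varepsilon/2}$, and Theorem~\ref{thm:decoding}(ii) applies.
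\end{proof}

For $\dAD$, $\dPR$ and $\dSNPR$, the exponent is best possible. These distances are at most linear in the number of vertices, by Lemma~\ref{lem:match} and Theorem~\ref{thm:kla}, and whether they are zero can be decided in polynomial time \citep{Luks82}.

\section{Approximation for reticulation-visible networks}\label{sec:approx}
In this section, we show that two reticulation-visible networks almost determine every good matching: most vertices have at most two possible images, and these can be found in advance. The remaining choices are then made with a minimum cut.

\begin{lemma}\label{lem:colour}
Let $N$ and $N'$ be reticulation-visible. In polynomial time, one can compute a colouring of the vertices of both networks and a linear order $\prec$ on each vertex set with the following properties.
\begin{itemize}
\item[(C1)] Each colour is used at most twice in each network, and only on one kind of vertex. Labelled vertices are coloured by their labels.
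\item[(C2)] Let $(u,v)$ and $(\bar u,\bar v)$ be edges of one network, where $u\ne\bar u$ and where $v\neq\bar v$ have the same colour. Then $u\prec\bar u$ if and only if $v\prec\bar v$.
\item[(C3)] Every matching $\varphi$ matches all but $O(\beta(\varphi))$ vertices of the two networks to a vertex of the same colour.
\end{itemize}
\end{lemma}
\begin{proof}
For the analysis, fix a matching $\varphi$ and let $\beta=\beta(\varphi)$. The construction does not depend on it.

Deleting all reticulation edges splits a network into trees, its \emph{tree components}. The \emph{top} of each is the root or a reticulation. A reticulation is \emph{inner} if both its parents lie in one tree component, which is then its \emph{parent component}.

Suppose that a tree component $K$ has a reticulation $t$ as top and contains no leaf. We claim that $K$ is the parent component of an inner reticulation \citep[cf.][]{GDZ17}. Let $x$ be a leaf such that $t$ lies on all paths from $\rho$ to $x$. Among the reticulations other than $t$ on paths from $t$ to $x$, let $s$ be the first in a topological order. Both parents of $s$ are reachable from $t$, and by the choice of $s$ they lie in $K$.

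\medskip\noindent\textbf{Step 1 -- Anchors.}
In $N$, choose one such inner reticulation for every such $K$. Call all reticulations that are not chosen \emph{anchors}, and give them distinct colours. For an anchor $t$, let $K_0$ be its tree component. As long as $K_i$ contains no leaf, let $K_{i+1}$ be the tree component of the reticulation chosen for $K_i$. This ends with some $K_j$ that contains a leaf $x$. The sequences of different anchors are disjoint.

In $N'$, start at the tree component of $x$ and pass $j$ times to the parent component of the current top. If this is possible and the final top is a reticulation, then $t$ \emph{proposes} to that reticulation. Every reticulation of $N'$ that receives proposals becomes an anchor and takes the colour of one proposer.

If all vertices of $K_0,\dots,K_j$ are intact, then $t$ proposes to $\varphi(t)$. This fails for $O(\beta)$ anchors, and each wrong proposal displaces at most one correct proposal. Furthermore, $N'$ has no more anchors than $N$. Hence all but $O(\beta)$ anchors of either network are matched to the anchor of the same colour.

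\medskip\noindent\textbf{Step 2 -- The other reticulations.}
For every reticulation edge $(u,s)$, attach a new pendant vertex to $u$ in its tree component, called an \emph{exit into $s$}. This yields forests $F$ and $F'$. Label each exit into an anchor with the colour of that anchor. The \emph{shape} of a tree component is the isomorphism class of its tree in the forest, where the other exits are unlabelled and the colour of the top is ignored.

A non-anchor reticulation $s$ is \emph{lone} if it is inner and its parent component $K$ has no exit into another non-anchor. In $N$, all non-anchors are lone. Colour a lone $s$ with the shape of $K$. Label each exit into $s$ with the isomorphism class of this shape with that exit distinguished. Each remaining reticulation of $N'$ gets a new colour, which also labels its two exits.

We check that each of these colours and labels is used at most twice per network. Let $s$ be lone. Its two exits are not siblings, since the network is simple. So the shape of $K$ contains a taxon or an exit into an anchor, and hence at most two tree components have this shape. If there is only one, we are done. If there are two, then no label is repeated within the shape. An automorphism that exchanged the two exits into $s$ would then fix all other pendant vertices, which would force these exits to be siblings. So the two exits get different labels, and we are done again.

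Call $v$ and $\varphi(v)$ \emph{sound} if they are intact, their corresponding exits have the same labels, and, in case they are reticulations, they have the same colour. Let $s$ be a non-anchor of $N$ with parent component $K$. Suppose that the vertices of $K$ are intact, that the anchors entered from $K$ are matched to anchors of their own colour, and that $\varphi(s)$ is not an anchor. Then $\varphi$ preserves the shape of $K$, so $\varphi(s)$ is lone and has the same colour and exit labels as $s$. By Step~1, these assumptions fail for only $O(\beta)$ reticulations $s$. It follows that all but $O(\beta)$ vertices of both networks are sound.

\medskip\noindent\textbf{Step 3 -- Tree vertices.}
A \emph{node} is a vertex of $F$ or $F'$ other than a top. Its \emph{type} is the isomorphism class of the labelled subtree rooted at it. Distinct nodes of the same type have disjoint subtrees, so every type occurs at most twice per forest. A node is \emph{common} if its type, and the type of each of its descendants, occurs equally often in $F$ and $F'$. A common node is \emph{single} or \emph{double} according to whether its type occurs once or twice per forest. Descendants of common nodes are common, and descendants of double nodes are double.

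Suppose that a tree vertex $v$ has exactly one double child $c$, or that it has a single child $c$ and a non-common child. Then we colour $v$ with the pair $(\uparrow,\text{type of }c)$. Every other tree vertex is coloured with its own type. Labelled vertices are coloured with their labels. Now (C1) holds, and the colour of a tree vertex depends only on its type.

Call an exit sound if its parent is, and call a node \emph{clean} if all nodes of its subtree are sound. Then $\varphi$ induces a type-preserving bijection between the clean nodes of $F$ and $F'$. Any family of nodes with disjoint subtrees has $O(\beta)$ unclean members. Call a tree vertex \emph{exceptional} if
\begin{itemize}
\item[(a)] both its children are unclean, or
\item[(b)] both its children are non-common, or
\item[(c)] it is non-common and has an unclean common child, or
\item[(d)] it is not double and has an unclean double child.
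\end{itemize}
There are $O(\beta)$ exceptional vertices. Indeed, the children in (c) have disjoint subtrees, and so do those in (d). The vertices in (a) are no more numerous than the minimal unclean nodes, and those in (b) are no more numerous than the minimal non-common nodes. Both of these families have disjoint subtrees. Moreover, the type of a minimal non-common node occurs a different number of times in $F$ and $F'$. So one of the at most four nodes of that type, which are all minimal non-common, is unclean.

Now let $v$ and $v'=\varphi(v)$ be sound tree vertices that are not exceptional. To prove (C3), we show that they have the same colour. If they are clean, they have the same type. Otherwise, by (a), they have clean children $c$ and $c'$ of the same type, and their other children $e$ and $e'$ are unclean. By (b) and (c), the node $c$ is common.

Assume that $c$ is single. If $v$ is common, then its type occurs in $F'$, necessarily at the parent $v'$ of $c'$. The case that $v'$ is common is symmetric. If neither is common, then $e$ and $e'$ are non-common by (c), and both colours are $(\uparrow,\text{type of }c)$.

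Assume that $c$ is double. If $v$ is double, then both nodes of $F'$ with the type of $c$ have a parent with the type of $v$, so $v'$ has this type. The case that $v'$ is double is symmetric. If neither is double, then $e$ and $e'$ are not double by (d), and again both colours are $(\uparrow,\text{type of }c)$.

\medskip\noindent\textbf{Step 4 -- The order.}
The tree components of a network form a forest in which each component with an inner top is a child of its parent component. Order the components breadth-first in this forest. Order the vertices first by their components and then breadth-first within each component. In a breadth-first order, two elements with different parents are ordered like their parents. This gives (C2) if $v$ and $\bar v$ are not reticulations, since each of the two edges then lies within a tree component. Otherwise $v$ and $\bar v$ are lone reticulations with different parent components, and (C2) follows from the order of the components.
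\end{proof}

\begin{theorem}\label{thm:approx}
Let $N$ and $N'$ be reticulation-visible. A matching $\psi$ with $\dAD\le\beta(\psi)=O(\dAD)$ can be computed in polynomial time.
\end{theorem}
\begin{proof}
Call a colour of Lemma~\ref{lem:colour} \emph{balanced} if it is used equally often in both networks. Call a matching \emph{admissible} if it preserves colours and is defined exactly on the vertices with balanced colours. Such a matching is given by one variable $x_C\in\F$ for each colour $C$ that is used twice in both networks, where $x_C=0$ means that $\prec$ is preserved on $C$.

Take $\varphi$ with $\beta(\varphi)\le8\dAD$. By (C3), some admissible matching differs from $\varphi$ at only $O(\dAD)$ vertices, and so breaks $O(\dAD)$ edges. It therefore suffices to minimise $\beta$ over the admissible matchings up to a constant factor.

For each ordered pair $(C,D)$ of balanced colours, consider the \emph{requirement} that all edges from $C$ to $D$ in both networks are kept. There are at most eight such edges. A satisfiable requirement that involves at most one variable is empty or prescribes that variable. Suppose that a satisfiable requirement involves two variables. Then its solutions form a coset of the subgroup of $\F^2$ that preserves the set of edges from $C$ to $D$ in $N$. Unless this subgroup is $\{(0,0),(1,1)\}$, the coset is described by prescribing at most two variables. In the remaining case, the edges from $C$ to $D$ are two disjoint edges in $N$, and therefore also in $N'$. By (C2), the requirement is then $x_C=x_D$.

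So each satisfiable requirement consists of at most two \emph{conditions} of the form $x_C=0$, $x_C=1$ or $x_C=x_D$. Let $\nu(\psi)$ be the total number of violated conditions, unsatisfiable requirements, and edges at vertices with unbalanced colours. Then $\nu(\psi)/2\le\beta(\psi)\le8\nu(\psi)$. Only the first of the three summands depends on $\psi$. Minimising it is a minimum cut problem in the graph whose vertices are the variables and the two terminals $0$ and $1$, and whose edges are the conditions.
\end{proof}

The distance $\dtc$ can be larger than $\dSNPR$ \citep{KL19}. We show next that it is larger by at most a constant factor.

\begin{proposition}\label{prop:tc}
For tree-child networks, $\dAD\le\dtc=O(\dAD)$.
\end{proposition}
\begin{proof}
The first inequality follows from Theorem~\ref{thm:kla}. For the second, take a matching with $O(\dAD)$ broken edges that matches all labelled vertices. As SNPR operations are reversible, it suffices to transform both networks into the same one. Note that removing a reticulation edge keeps a network tree-child.

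First, in both networks, remove one incoming edge of every reticulation that has a broken incoming edge. This suppresses no other reticulation and no parent of one. Afterwards all reticulation edges are kept, and the number $\beta$ of broken edges is still $O(\dAD)$. If $n$ is at most a suitable constant times $\beta$, we remove all reticulations and transform one tree into the other with $O(n)$ operations. So assume that $n$ is larger.

Second, we obtain $\beta$ \emph{spare} leaves. To make a leaf $x$ spare, remove a reticulation edge at the parent of $x$ for as long as there is one. Then the sibling of $x$ is not a reticulation, and we move $x$ to the root edge. At least $n/2$ leaf paths of $N$ have at most eight vertices. If that of $x$ is among them and does not contain the root, then this procedure takes $O(1)$ operations and, apart from the root edge, involves only a ball of constant radius around $x$. Since degrees are bounded, we can choose $\beta$ such leaves whose balls are disjoint, avoid the root, and contain only intact vertices. We make them spare by corresponding operations in both networks. If the spare leaves are ignored, the broken edges are the same as before.

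Third, for each broken edge $(u,v)$ with $u\ne\rho$, move a spare leaf onto this edge, and then move the incoming edge of $v$ to the root edge. Since $v$ is not a reticulation, the network stays tree-child. Two matched vertices have equally many broken outgoing edges, and we use the same spare leaves for both. An unmatched vertex is a tree vertex and ends up with two spare leaves as children. The two networks now differ only in a tree below the root, from which the same $O(\beta)$ non-reticulation vertices hang. With $O(\beta)$ tail moves inside this tree they become equal.
\end{proof}

Together with Theorems~\ref{thm:kla} and~\ref{thm:approx}, this gives the following.

\begin{corollary}\label{cor:approx}
The distances $\dAD$, $\dPR$ and $\dSNPR$ of reticulation-visible networks, and the distance $\dtc$ of tree-child networks, can be approximated within a constant factor in polynomial time.
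\end{corollary}

\section{Exact computation for tree-child networks}\label{sec:exact}
In this section, $N$ and $N'$ are tree-child. Let $\psi$ be the matching of Theorem~\ref{thm:approx} and let $\kappa=\beta(\psi)$. We show that some optimal agreeing pair has all its marks in a small region, which can be found by a search that starts at the broken edges of $\psi$.

For the analysis, fix a maximum agreement graph, given by proper cuttings $S$ and $S'$ and an isomorphism from $N^+[S]$ to $N'[S']$. Let $\varphi$ be the matching that it induces. Then $|S|=|S'|=\dAD+l\le2\kappa$ and $\beta(\varphi)\le8\kappa$.

\paragraph{Rungs and ladders.}
The two parents of a reticulation of $N$ form a \emph{rung}. They are tree vertices, and each has one child that is not a reticulation. If these two children form a rung, then it \emph{follows} the first rung. A \emph{ladder} is a maximal sequence of rungs, each following the previous one. The rungs are pairwise disjoint, and each lies in exactly one ladder. A \emph{cell} is a rung, or a single vertex of $N$ that lies in no rung. Two cells are \emph{adjacent} if an edge joins them.

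A cell $C$ is \emph{stable} if its vertices are intact under both $\varphi$ and $\psi$, and $\varphi(C)=\psi(C)$. A stable rung is \emph{flipped} if $\varphi$ and $\psi$ differ on it. A cell is \emph{regular} if it and all adjacent cells are stable.

\begin{lemma}\label{lem:cells}
All but $O(\kappa)$ cells are regular. A regular flipped rung is followed by a flipped rung, and either it follows a flipped rung or its two vertices have a common parent.
\end{lemma}
\begin{proof}
For all but $O(\kappa)$ leaf paths of $N$, every vertex is intact under both matchings. Walking up such a path from its leaf shows that $\varphi=\psi$ on the path, and also at the parent of its first vertex if that parent is unique. So $\varphi=\psi$ on all but $O(\kappa)$ vertices outside rungs. If a reticulation is stable, then $\varphi$ and $\psi$ map its parents onto the same set. Since degrees are bounded, the first claim follows.

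Let $\{a,\bar a\}$ be a regular flipped rung, and let $c$ and $\bar c$ be the non-reticulation children of $a$ and $\bar a$. From $\varphi(a)=\psi(\bar a)$ we get $\varphi(c)=\psi(\bar c)$. As the cell of $c$ is stable, it contains $\bar c$ and is a flipped rung. The same argument applies to the parents of $a$ and $\bar a$ if they are distinct.
\end{proof}

\paragraph{Near and far edges.}
Define a directed graph $\Gamma$ on the cells. It has arcs from a cell $C$ to all adjacent cells, and to the first and the last rung of every ladder that contains $C$ or a cell adjacent to $C$. Its out-degrees are bounded. A \emph{seed} is a cell with a vertex that is not intact under $\psi$. Let $I$ be the set of cells that can be reached from a seed by a path in $\Gamma$ that consists of non-regular cells. Let $B$ be the set of out-neighbours of $I$ outside $I$. Then $|I\cup B|=O(\kappa)$, and the cells in $B$ are regular. Every cell adjacent to $I$ lies in $I\cup B$, and every ladder that meets $I\cup B$ has its first and last rung in $I\cup B$.

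An edge of $N$ is \emph{far} if it has no end in a cell of $I$. Such an edge is kept by $\psi$, and we call its image far too. All other edges of $N^+$ and $N'$ are \emph{near}. A germ is near or far according to its edge. The vertices in cells of $B$ and their images are \emph{boundary points}. Any other point has only near germs or only far germs, and is called near or far accordingly.

In a ladder that meets $I\cup B$, a \emph{gap} is a maximal run of rungs outside $I\cup B$. It lies between two rungs of $B$. The gap is \emph{twisted} if exactly one of these two is flipped. The two directed paths from the upper of these rungs through a twisted gap to the lower one are \emph{rails}. The rails are pairwise edge-disjoint, and their number $R$ is $O(\kappa)$.

We now adjust $\psi$ so that it equals $\varphi$ on $B$. Obtain $\chi$ from $\psi$ by exchanging the two images on every flipped rung of $B$, and on every rung of each gap that lies directly above a flipped rung of $B$. For a far edge $e=(u,v)$ of $N$, let $\eta(e)=(\chi(u),\chi(v))$, unless $e$ is the first edge of a rail; in that case, let $\eta(e)$ be the unique edge entering $\chi(v)$.

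Then $\eta$ is a bijection between the far edges of $N$ and of $N'$. Indeed, by Lemma~\ref{lem:cells}, the far edges at an exchanged rung come in pairs. Each pair leads to a common reticulation, or comes from a common parent, or joins the rung to another exchanged rung, or consists of the first edges of two rails. In each case, $\eta$ maps the pair onto its image under $\psi$. On all other far edges, $\eta$ agrees with $\psi$. We realise $\eta$ by an orientation-preserving homeomorphism on each edge, so that it acts on far germs and far points. It maps each far germ at a vertex $v$ to a germ at $\chi(v)$, except for the first germs of the rails.

\begin{lemma}\label{lem:local}
There is an agreeing pair of cost at most $|S|$ with $O(\kappa)$ marks, each of which is a near germ, the first germ of a rail, or the image under $\eta$ of such a first germ.
\end{lemma}
\begin{proof}
Realise the isomorphism from $N^+[S]$ to $N'[S']$ by a homeomorphism. Since the cuttings are proper, it induces bijections, both denoted by $f$, from the points and the germs of $N^+$ to those of $N'$. We have $f(S)=S'$, and if $g\notin S$ is a germ at $x$, then $f(g)$ is a germ at $f(x)$. As the cells of $B$ are regular, a boundary point $v$ has no mark, and $f$ maps its near and far germs onto the near and far germs at $\varphi(v)=\chi(v)$, respectively.

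\medskip\noindent\textbf{Step 1 -- Orbits.}
For a germ $g$ of $N^+$ such that $f(g)$ is far, let $\pi(g)=\eta^{-1}(f(g))$. The partial map $\pi$ is injective, and its range is the set of far germs of $N$. It splits the germs into \emph{orbits}. An orbit \emph{begins} at $g$ if $g$ is near, and it \emph{ends} at $f(g)$ if $f(g)$ is near. An orbit that lacks a beginning or an end is cyclic or infinite in that direction. We define $\pi$ in the same way on non-boundary points, and call their orbits \emph{trajectories}.

Near germs at boundary points form orbits of length one, and $\pi$ permutes the far germs at boundary points. For the other germs we have the following.
\begin{itemize}
\item[$(\ast)$] As long as the orbit of a germ at $x$ meets no mark, forwards or backwards, it stays on the trajectory of $x$.
\end{itemize}
There are finitely many vertices, and marks occur only at vertices and at the ends of extra edges. So a trajectory that is infinite in one direction eventually consists, in that direction, of non-vertices, whose two germs move with it.

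\medskip\noindent\textbf{Step 2 -- The new cuttings.}
Let $T$ consist of the beginnings of the orbits that meet $S$, and the first germs of the rails. Let $T'$ consist of the ends of the orbits that meet $S$, and the images under $\eta$ of the first germs of the rails. We show that $(T,T')$ is agreeing.

Only finitely many trajectories meet a vertex of $N^+$ or the preimage under $f$ of a vertex of $N'$. The beginnings of these trajectories divide the near edges of $N^+$ into finitely many open intervals. In every step, such an interval is carried homeomorphically into the interior of a single edge. So it either arrives as a whole in a near edge of $N'$, or never arrives. The symmetric statement holds for the near edges of $N'$, followed backwards.

Map the far edges by $\eta$, and map each interval that arrives to its place of arrival. We check how these pieces are joined in $N^+[T]$ and $N'[T']$. At a boundary point or far point, the germs outside $T$ are mapped onto the germs outside $T'$ at the corresponding point. Now let $x$ be a near point. By $(\ast)$, its germs outside $T$ stay on its trajectory throughout. If the trajectory ends at $x'$, then they are mapped onto the germs outside $T'$ at $x'$, and $x'$ has the same label as $x$, if any. If the trajectory does not end, then $x$ is unlabelled and has at most one incoming and one outgoing germ outside $T$.

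Hence the intervals that never arrive form trivial components of $N^+[T]$. Symmetrically, the intervals of $N'$ at which nothing arrives form trivial components of $N'[T']$. Call all these components \emph{leftovers}. Without the leftovers, the two graphs are isomorphic, so $(T,T')$ is agreeing.

Let $\lambda$ be the number of leftovers with exactly one sprout. These are free, so the cost of $(T,T')$ is at most $(|T|+|T'|-\lambda)/2$. Call a mark $g\in S$ \emph{idle} unless it is the first mark of an orbit with a beginning. Call a mark $f(g)\in S'$ idle unless $g$ is the last mark of an orbit with an end. If $\iota$ is the total number of idle marks, then $|T|+|T'|=2|S|-\iota+2R$. It remains to prove that $\iota+\lambda\ge2R$.

\medskip\noindent\textbf{Step 3 -- Every rail is cut.}
Let $A$ be a rail from $a$ to $b$, and let $\bar a$ be the other vertex in the rung of $a$. Since the gap is twisted, $A'=\eta(A)$ is a path from $\varphi(\bar a)$ to $\varphi(b)$. The vertex $\bar a$ is not on $A$, the vertex $\varphi(a)$ is not on $A'$, and all vertices of $A$ and $A'$ have in-degree one.

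Let $L$ be the longest final segment of $A$ such that no germ of $A$ at an interior point of $L$ lies in $S$. Define $L'$ likewise for $A'$ and $S'$. The image of $L$ is a directed path that ends in $\varphi(b)$, so followed backwards it runs along $A'$. It cannot reach $\varphi(\bar a)$, because all germs there are images of germs at $\bar a$. So it is a proper final segment of $A'$, and it is contained in $L'$. Symmetrically, the preimage of $L'$ is a proper final segment of $A$ that is contained in $L$.

Thus there are interior vertices $p$ and $q$ of $A$ such that $L$ starts at $p$, the segment $L'$ starts at $\eta(q)$, and $\pi$ maps the open segment of $A$ from $p$ to $b$ homeomorphically onto the open segment from $q$ to $b$. Exactly one germ $g$ of $A$ at $p$ lies in $S$, and exactly one germ of $A'$ at $\eta(q)$ lies in $S'$.

\medskip\noindent\textbf{Step 4 -- Two savings per rail.}
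We assign two objects to $A$, each of which is an idle mark or a leftover with exactly one sprout.

\emph{Case I: $p=q$.} The first germ of $L$ is marked if and only if the first germ of $L'$ is. So the mark of $A'$ at $\eta(p)$ is $\eta(g)$, which means that $\pi^{-1}(g)\in S$. Hence $g\in S$ and $\eta(g)\in S'$ are both idle, and we assign them to $A$.

\emph{Case II: $p$ lies below $q$.} The predecessors of $p$ under $\pi$ form an infinite sequence of interior points of $L$ that moves strictly down $A$. Say that an orbit or trajectory \emph{emerges from $A$} if it is infinite backwards and all its sufficiently early members lie on $A$. It can emerge from at most one rail. Let $\bar g$ be the other germ of $A$ at $p$. The trajectory of $p$ and the orbits of $g$ and $\bar g$ emerge from $A$, and these orbits have no mark before $p$. In particular, $g$ is the first mark of its orbit and is idle. We assign $g$ to $A$, and find a second object as follows.
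\begin{itemize}
\item[(a)] Suppose that the trajectory of $p$ has no end. As $p$ is a vertex and its early predecessors are not, some predecessor is a non-vertex that $f$ maps to an interior vertex of $L'$. The germ at this vertex that is not on $A'$ lies in $S'$. By $(\ast)$ it is idle, and we assign it to $A$.
\item[(b)] Suppose that the trajectory of $p$ has an end and the orbit of $\bar g$ meets $S$. The first mark of this orbit is idle, and by $(\ast)$ it lies on the trajectory of $p$. It differs from $g$, since one of the two is incoming and the other outgoing. We assign it to $A$.
\item[(c)] Suppose that the trajectory of $p$ ends at $y$ and the orbit of $\bar g$ avoids $S$. Then this orbit ends at a germ at $y$ that belongs to a leftover $J$. By $(\ast)$, any germ outside $T'$ at $y$ stays on the trajectory all the way back, so it ends the orbit of $g$ or of $\bar g$. As $g\in S$, the point $y$ is a stump of $J$. If the other end of $J$ is a sprout, we assign $J$ to $A$.

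Otherwise, the other end is a stump at a point $z\ne y$. Then no germ of $J$ lies on an orbit that meets $S$, so all predecessors of $J$, endpoints included, are paths. The sufficiently early ones contain no vertex and contain a predecessor of $\bar g$, so they lie on $A$. Thus the trajectory ending at $z$ emerges from $A$, and so do the orbits of the two germs at its early points. Since $z$ is a stump, one of these orbits meets $S$. Its first mark is idle and lies on the trajectory ending at $z$, so it differs from $g$. We assign it to $A$.
\end{itemize}

\emph{Case III: $q$ lies below $p$.} This is Case~II with the roles of the two networks exchanged and the orbits reversed.

Finally, we check that no object is assigned to two rails. A leftover determines its rail through the trajectory of its only stump. A mark of $S$ that is assigned to $A$ has one of three forms.
\begin{itemize}
\item In Case~I, it is a germ of $A$ whose predecessor is a mark.
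\item In Case~II, it is the first mark of an orbit that emerges from $A$, and it is a germ of $A$ or lies on a trajectory with an end.
\item In Case~III(a), it lies at an interior vertex of $A$, on a reticulation edge, and on a trajectory with neither beginning nor end.
\end{itemize}
As rails contain no reticulation edges, these forms exclude each other. Each of them determines $A$. The marks of $S'$ are symmetric. Hence $\iota+\lambda\ge2R$.
\end{proof}

\begin{theorem}\label{thm:fpt}
The agreement distance $k$ of two tree-child networks with $n$ leaves, and a maximum agreement graph for them, can be computed in time $2^{O(k)}n^{O(1)}$.
\end{theorem}
\begin{proof}
Compute $\psi$ with Theorem~\ref{thm:approx}, so that $\kappa=O(k)$. The graph $\Gamma$ and the seeds depend only on $N$ and $\psi$. We list $2^{O(\kappa)}$ candidates for $I$ as follows. Start with the seeds, and decide for each new out-neighbour of an included cell whether to include it. By Lemma~\ref{lem:cells} and since out-degrees are bounded, $O(\kappa)$ decisions suffice to produce $I$.

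For each candidate, compute $B$. Let $E$ consist of the extra edges and the edges of $N$ with an end in a cell of $I\cup B$. Let $E'$ consist of the edges of $N'$ that are broken under $\psi$ or are images under $\psi$ of edges in $E$. Both sets have size $O(\kappa)$. Up to the exact positions of its marks, a cutting within these edges is described by one word over a fixed alphabet per edge, which lists the marks in order. So there are $2^{O(\kappa)}$ pairs of cuttings with $O(\kappa)$ marks in $E$ and $E'$.

For each such pair, test whether it is agreeing. This is an isomorphism test for coloured directed graphs of bounded degree, and takes polynomial time \citep{Luks82}. By Lemma~\ref{lem:cut}, every agreeing pair has cost at least $k+l$. By Lemma~\ref{lem:local}, one of the pairs tested has cost at most $|S|=k+l$. The proof of Lemma~\ref{lem:cut} turns a cheapest pair into a maximum agreement graph.
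\end{proof}

\section{Concluding remarks}\label{sec:conclusion}
We have shown that fixed-parameter and constant-factor algorithms for the rSPR-distance do not extend to arbitrary networks, under the standard assumptions. The obstacle is not the need to keep intermediate networks acyclic, since it is already present for the agreement distance. It is that the unlabelled interior of a network can have local symmetries that encode linear equations. In reticulation-visible networks these symmetries interact only through equalities, and a minimum cut resolves them. Among the classes of \citet{BLS17}, approximability thus changes from a constant factor to essentially no guarantee in the single step from reticulation-visible to tree-based networks.

Several questions remain. Theorem~\ref{thm:fpt} is exact only for the agreement distance; by Theorem~\ref{thm:kla}, it approximates $\dPR$ and $\dSNPR$ within factors three and six. We do not know whether these two distances are themselves fixed-parameter tractable on tree-child networks, because a shortest sequence may temporarily cut an edge far from all differences in order to avoid a cycle. We also do not know whether Theorem~\ref{thm:fpt} extends to reticulation-visible networks. We have not tried to optimise the constant in Corollary~\ref{cor:approx}, and the one implicit in our proof is large. Finally, it would be interesting to locate the boundary of tractability for orchard networks and for unrooted networks.

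\end{document}
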